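\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Circular spectral measures in arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L37 (18M20, 43A25)}
\keywords{Subfactor, Principal graph, Spectral measure, Annular multiplicity}

\begin{abstract}
Banica and Bisch computed a measure $\varepsilon$ on the unit circle for each principal graph of index $\leq 4$, and asked what should replace it in higher index. We attach to every extremal subfactor of finite index $>4$ a sequence of measures $\varepsilon_k$ on the circle, whose moments are the characters of the rotation on the lowest weight spaces. The measure $\varepsilon_1$ exists in every index, and recovers $\varepsilon$ for the ADE graphs. Under an arithmetic condition, satisfied by all subfactors built from finite dimensional commuting squares, the singular part of $\varepsilon_k$ is carried by roots of unity. Without this condition, we prove that the rotation eigenvalues are equidistributed whenever the principal graph has norm $>2$, with an error term of optimal form.
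\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be the principal graph of a subfactor of index $\delta^2\leq 4$. The change of variables $x=u+u^{-1}$ lifts the spectral measure of $X$ to a measure $\varepsilon$ on the unit circle, whose moments are generated by the series $\Theta$ of Jones \cite{jo2}. Banica and Bisch \cite{bb} computed $\varepsilon$. Closed formulae for $E_7$ and $E_8$ were then found by Banica \cite{ba}, and Evans and Pugh \cite{ep} extended the theory to $SU(3)$ graphs. Each ADE measure has the form
\begin{equation}\label{form}
\varphi\,d_n+\psi\,d
\end{equation}
where $\varphi,\psi$ are trigonometric polynomials, and $d_n$, $d$ are the uniform probability measures on the $2n$-th roots of unity and on the circle.

The problem of extending this to index $>4$ is raised in \cite{bb}, with the expectation that the answer should involve representations of planar algebras and give information on their structure. The obstacle is that the coefficients of $\Theta$ grow exponentially once $\|X\|>2$, so they are not the moments of any measure on the circle.

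In this paper we propose an answer. For $\delta>2$ the $m$-th coefficient $a_m$ of $\Theta$ is the dimension of a lowest weight space $W_m$, on which a rotation $\rho$ acts. We replace the dimension by the trace of $\rho^k$. We show that for every extremal subfactor of index $>4$ and every $k\geq1$ there is a measure $\varepsilon_k$ on the circle with
$$2\int_{\mathbb T}u^{2m}\,d\varepsilon_k(u)=\Tr(\rho^k|W_m),\qquad m\geq 2.$$
These measures are positive, apart from a possible negative mass of $\varepsilon_1$ at $\pm1$. Together they determine $\Theta$, and the whole annular decomposition of the planar algebra.

The measure $\varepsilon_1$ is defined in index $\leq4$ as well. For the standard realizations of the ADE graphs it equals $\varepsilon$ in index $4$, and is an explicit transform of $\varepsilon$ in index $<4$. Here are some of its values in higher index:
\begin{eqnarray*}
\text{Temperley-Lieb}&\to&\alpha\,d+(\delta^2-4)\,d/2\\
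\text{finite group }G&\to&\textstyle\frac12\sum_{g\in G}d_{{\rm ord}(g)}-d_1\\
U(n)&\to&(n-2)\,d_1/2+(n^2-|1+u^2+\dots+u^{2n-2}|^2)\,d/2\\
\text{Haagerup}&\to&(2d_3-d_1+\sqrt{13}\,d_{13}^*)/4
\end{eqnarray*}
In this table $\alpha(u)=2\,{\rm Im}(u)^2$, and $d_{13}^*$ is the law of $\pm e^{2\pi ij^2/13}$ for a uniform sign and a uniform $j\in\mathbb Z/13$.

The shape of these formulae is a general phenomenon. We prove that $\varepsilon_k$ has the form (\ref{form}) whenever the characters of the rotation are rational. For all subfactors coming from finite dimensional commuting squares, $\varepsilon_k$ has no singular continuous part and its atoms are roots of unity. Neither statement assumes finite depth or amenability. We have not been able to decide whether (\ref{form}) holds for every subfactor.

Our main application needs no arithmetic assumption. Let $a_{m,\omega}$ be the multiplicity of the eigenvalue $\omega$ on $W_m$. If $\|X\|>2$, then there is $\gamma<1$ such that
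$$a_{m,\omega}=\frac{a_m}{m}+O(a_m^\gamma)\qquad\text{for all $\omega$ with }\omega^m=1.$$
Thus the principal graph determines the annular decomposition to leading order, and every irreducible annular module of large lowest weight occurs. For amenable graphs any $\gamma>1/2$ works, and we find the sharp error term. One might hope for this square root cancellation in general, but we show that no $\gamma<1$ works for all subfactors.

The closest earlier results are the following. For fusion categories, Ng and Schauenburg \cite{ns} expressed traces of rotations through the tube algebra and the Drinfeld center, and Barter, C. Jones and Tucker \cite{bjt} deduced formulae for the rotation eigenvalues. Our Lemma 3.1 adapts this idea, and the finite depth case of our results is largely accessible by their methods. Bisch and Nicoara \cite{bn} recently bounded the trace of $\rho$ by the index for real Hadamard subfactors. They also proved that $a_m\to\infty$ for irreducible subfactors of index $>4$ with $X\neq A_\infty$. We extend the first result to all extremal subfactors, and the second to each individual $a_{m,\omega}$.

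Section 1 contains the definitions. In sections 2 and 3 we prove a lemma on projections and use it to construct the measures. Sections 4 and 5 deal with their structure and with explicit formulae. The application is proved in section 6, and its optimality in section 7.

\section{Twisted Jones series}

Throughout, $P$ is a subfactor planar algebra \cite{jo1} of index $\delta^2>1$, that is, the standard invariant of an extremal subfactor. We write
$$\delta^2=\zeta+2+\zeta^{-1}$$
with $\zeta>1$ when $\delta>2$. Let $X$ be the principal graph, $\Delta$ its adjacency matrix, and $\mu$ the spectral measure of $\Delta$ at the root. The space $P_m$ of positively shaded boxes with $2m$ boundary points satisfies
$$\dim P_m={\rm loop}(2m)=\int x^{2m}\,d\mu(x).$$

We number the boundary points by $\mathbb Z/2m$. The rotation $\rho$ is the unitary on $P_m$ which moves point $i$ to point $i-2$, so that $\rho^m=1$. Let $e_i$ be the projection on $P_m$ which caps off the points $i,i+1$, inserts a cup there, and divides by $\delta$. For $m\geq2$ we have
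\begin{equation}\label{tl}
e_ie_{i\pm1}e_i=\delta^{-2}e_i,\qquad e_ie_j=e_je_i\quad(j\neq i\pm1).
\end{equation}

The lowest weight space $W_m$ is the common kernel of the $e_i$. For $\delta>2$, the multiplicity $a_{m,\omega}$ of the eigenvalue $\omega$ of $\rho$ on $W_m$ is the multiplicity in $P$ of the irreducible annular Temperley-Lieb module $V^{m,\omega}$. See \cite{jo2}.

\begin{definition}
For $\delta>2$, the twisted Jones series of $P$ are
$$\Theta_k(q)=1+\sum_{m\geq1}a_m(k)\,q^m,\qquad a_m(k)=\Tr(\rho^k|W_m)=\sum_\omega a_{m,\omega}\,\omega^k.$$
\end{definition}

Thus $a_m(0)=a_m$ and $\Theta_0=\Theta$. In order to have a definition of the measures which is valid in every index, we use the spaces $P_m$ instead of $W_m$. For $k\geq0$ put
$$p(k,m)=\Tr(\rho^k|P_m)\quad(m\geq1),\qquad p(k,0)=\delta^{2k}.$$

Call a subset of $\mathbb Z/n$ \emph{sparse} if it contains no pair $i,i+1$. For $g\geq1$ the number of sparse subsets of $\mathbb Z/2g$ with $j$ elements is $c_{g,j}=\frac{2g}{2g-j}\binom{2g-j}{j}$. These are the coefficients of the Chebyshev polynomial
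$$C_g(y)=\sum_{j=0}^g(-1)^jc_{g,j}\,y^{g-j},\qquad C_g(q+2+q^{-1})=q^g+q^{-g}.$$
We also use the polynomials $U_n$ given by $U_n(u+u^{-1})=u^n+u^{n-2}+\dots+u^{-n}$.

Put $b(0,0)=2$, and for all other $k,m\geq0$ put
\begin{equation}\label{b}
b(k,m)=\sum_{j=0}^g(-1)^jc_{g,j}\;p\Big(\frac{g-j}{g}\,k,\frac{g-j}{g}\,m\Big),\qquad g=\gcd(k,m).
\end{equation}
For instance $b(1,m)=p(1,m)-2$ and $b(k,0)=\zeta^k+\zeta^{-k}$.

\begin{definition}
The $k$-th circular measure of $P$, if it exists, is the real measure $\varepsilon_k$ on $\mathbb T$ which is invariant under $u\to-u$ and satisfies
$$2\int_{\mathbb T}u^{2m}\,d\varepsilon_k(u)=b(k,m),\qquad m\geq0.$$
\end{definition}

These conditions prescribe all the Fourier coefficients, so $\varepsilon_k$ is unique. The case $k=0$ is the known one.

\begin{proposition}
If $\|X\|\leq2$ then $\varepsilon_0$ is the measure $\varepsilon$ of \cite{bb}. If $\|X\|=\lambda+\lambda^{-1}$ with $\lambda>1$ then $b(0,m)^{1/m}\to\lambda^2$, so $\varepsilon_0$ does not exist.
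\end{proposition}

\begin{proof}
We have $b(0,m)=\int C_m(x^2)\,d\mu(x)$, and $C_m(x^2)=u^{2m}+u^{-2m}$ for $x=u+u^{-1}$. This gives the first assertion. The function $C_m(x^2)$ is bounded by $2$ in absolute value on $[-2,2]$, and is positive and increasing in $|x|$ outside this interval. Since $X$ is connected, the largest point of the support of $\mu$ is $\|X\|$. The second assertion follows.
\end{proof}

\section{Cycles of projections}

The next lemma is an inclusion-exclusion formula for projections satisfying (\ref{tl}). The proof is a Laplacian argument in the style of Garland, compare \cite{dj}. An estimate similar to its second part, for an open chain, appears in \cite{vv}.

\begin{lemma}
Let $M\subset B(H)$ be a von Neumann algebra with a finite trace $\tau$. Let $e_i\in M$, $i\in\mathbb Z/n$, be projections satisfying {\rm(\ref{tl})}, with $n\geq4$ and $\delta>2$. Let $\pi$ be the projection onto their common kernel, and put $e_S=\prod_{i\in S}e_i$ for $S$ sparse.
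\begin{enumerate}
\item If $v\in M$ is a unitary with $ve_iv^*=e_{i+t}$ for all $i$, then
$$\tau(v\pi)=\sum_{S+t=S}(-1)^{o(S)}\,\tau(ve_S)$$
where $S$ is sparse and $o(S)$ is the number of its orbits under $i\to i+t$.
\item For $I\subset\mathbb Z/n$ let $F_I$ be the projection onto the common kernel of the $e_i$ with $i\notin I$. If $I,J$ are at cyclic distance at least $s$, then
$$\|F_JF_I-\pi\|\leq\sqrt{|I||J|}\;\frac{(2/\delta)^s}{1-2/\delta}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\xi_i)$ be the standard basis of $\mathbb C^n$, let $(\xi_S)$ be the corresponding basis of the exterior algebra, and let $\iota_i$ be contraction by $\xi_i$. Put
$$H_r=\bigoplus_{S\text{ sparse},\ |S|=r}\xi_S\otimes e_SH.$$
The operator $\partial=\sum_i\iota_i\otimes1$ maps $H_r$ to $H_{r-1}$, and $\partial^2=0$. Its adjoint on $\bigoplus H_r$ is
$$\partial^*(\xi_S\otimes h)=\sum_{j\notin S,\ S\cup\{j\}\text{ sparse}}(\xi_j\wedge\xi_S)\otimes e_jh.$$

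Consider $D=\partial\partial^*+\partial^*\partial$. Its diagonal block at $S$ is $|S|+\sum e_j$, with $j$ as in the last sum. An off-diagonal term replaces some $i\in S$ by some $j\notin S$. If $S\cup\{j\}$ is sparse, this term appears in $\partial\partial^*$ and in $\partial^*\partial$ with opposite signs. Otherwise it appears only in $\partial^*\partial$, we have $j=i\pm1$, and its norm is at most $\|e_je_i\|\leq1/\delta$.

At most $2r$ such blocks remain in each row and column of $D|H_r$. Hence
$$D|H_r=A_r+B_r,\qquad A_r\geq r,\qquad\|B_r\|\leq2r/\delta$$
with $A_r$ block diagonal. In particular $D$ is invertible on $H_r$ for $r\geq1$. On $H_0=H$ we have $D=\sum e_i$, whose kernel is $\pi H$.

(1) Let $\tilde v$ be the tensor product of $v$ with the automorphism $\xi_i\to\xi_{i+t}$ of the exterior algebra. It preserves each $H_r$ and commutes with $\partial$ and $\partial^*$. Since $(\partial+\partial^*)^2=D$, the polar part of $\partial+\partial^*$ maps the orthogonal complement of $\pi H$ in $\bigoplus H_{2r}$ isometrically onto $\bigoplus H_{2r+1}$. This partial isometry is a matrix over $M$, and commutes with $\tilde v$. Therefore
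$$\tau(v\pi)=\sum_r(-1)^r(\Tr\otimes\tau)(\tilde v|H_r).$$
Only the sets with $S+t=S$ contribute to the right side. Each orbit of length $l$ in $S$ contributes a factor $(-1)^l(-1)^{l-1}=-1$ to the sign, which gives the formula.

(2) Since $D$ commutes with $\partial$, the operator $\partial D^{-1}\partial^*$ on $H_0$ is the identity on the range of $\partial$. It vanishes on $\ker\partial^*=\pi H$, so it equals $1-\pi$. Thus
$$\langle(F_JF_I-\pi)x,y\rangle=\langle D^{-1}\partial^*F_Ix,\partial^*F_Jy\rangle.$$
The vector $\partial^*F_Ix\in H_1$ is supported on $I$ and has norm at most $\sqrt{|I|}\,\|x\|$, and similarly for $J$. On $H_1$ we expand
$$D^{-1}=\sum_{j\geq0}(-A_1^{-1}B_1)^jA_1^{-1}.$$
As $B_1$ connects only neighbouring indices, the terms with $j<s$ contribute nothing. Summing the norms of the others gives the bound.
\end{proof}

We can now identify the numbers $b(k,m)$. The case $k=0$ below is Jones' formula for $\Theta$, and the case $k=1$ with $m$ odd is in \cite{bn}. Formulae of the same kind are familiar for loop models, see \cite{jrs}.

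\begin{proposition}
If $\delta>2$ then $a_m(k)=b(k,m)$ for $m\geq2$, and $a_1(k)=b(k,1)+1$.
\end{proposition}

\begin{proof}
By sphericality the two caps on $P_1$ have the same kernel, so $a_1(k)=\dim P_1-1=b(k,1)+1$.

For $m\geq2$ we apply Lemma 2.1 to $\End(P_m)$, with $n=2m$, $v=\rho^k$ and $t=-2k$. Let $g=\gcd(k,m)$. The invariant sparse sets with $j$ orbits are the preimages of the $c_{g,j}$ sparse $j$-element subsets of $\mathbb Z/2g$. Let $S$ be one of them, and put
$$k'=\frac{g-j}{g}\,k,\qquad m'=\frac{g-j}{g}\,m.$$

If $j<g$, inserting normalized cups at $S$ defines an isometry $w:P_{m'}\to P_m$ with $ww^*=e_S$. Among any $2g$ consecutive points, exactly $2(g-j)$ do not belong to a cup. Hence $\rho^kw=w\rho^{k'}$, and $\Tr(\rho^ke_S)=p(k',m')$.

If $j=g$, then $e_S$ has rank one and $\rho e_S=e_S$, so $\Tr(\rho^ke_S)=1=p(0,0)$. Summing over $S$ gives (\ref{b}).
\end{proof}

\section{Circular measures}

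Formula (\ref{b}) treats $k$ and $m$ in the same way. We exploit this by applying Lemma 2.1 a second time, in an algebra where their roles are exchanged.

Let $\mathcal C$ be the rigid $C^*$-tensor category given by the even part of $P$. Its simple objects are the even vertices of $X$. Let $Y$ be the object formed by two parallel strings, so that $P_m=\Hom(1,Y^m)$. The annular category of $\mathcal C$ has morphism spaces
$$\mathcal A(k,l)=\bigoplus_{Z\text{ simple}}\Hom(Z\otimes Y^k,Y^l\otimes Z).$$
A morphism $x:Z\otimes Y^k\to Y^l\otimes Z$ with $Z$ arbitrary defines an element $[x]$, by decomposing $Z$. It is drawn in an annulus, with $Z$ labelling the strings which cross a fixed radius. Composition is nesting of annuli.

We use the following facts, see \cite[Section 3]{gj} and \cite{psv}. The category $\mathcal A$ is a $*$-category. The formula
$$\tau[x]=\sum_v{\rm tr}_{Y^k}\big((1\otimes v^*)\,x\,(v\otimes1)\big)$$
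defines a faithful positive trace on it. Here $v$ runs over an orthonormal basis of $\Hom(1,Z)$, and ${\rm tr}$ is the unnormalized categorical trace. Left multiplication is bounded for this trace, so $\mathcal A(k,k)$ generates a finite von Neumann algebra $M_k$.

For $k\geq1$ let $r_k\in M_k$ be the class of the identity of $Y^{k+1}$, with $Z=Y$. This is the rotation of the annulus by two points. It is unitary, but need not have finite order.

\begin{lemma}
We have $\tau(r_k^m)=p(k,m)$ for $k\geq1$ and $m\geq0$. In particular
$$|\Tr(\rho^k|P_m)|\leq\delta^{2k}.$$
\end{lemma}

\begin{proof}
For $m=0$ both sides are $\delta^{2k}$. For $m\geq1$ the element $r_k^m$ is the class of the identity of $Y^{m+k}$, with $Z=Y^m$. Therefore
$$\tau(r_k^m)=\sum_v{\rm tr}_{Y^k}\big((1_{Y^k}\otimes v^*)(v\otimes1_{Y^k})\big)$$
where $v$ runs over an orthonormal basis of $P_m$.

At the middle level of this diagram the strings of $v$ occupy the positions $1,\dots,2m$, and those of $v^*$ the positions $2k+1,\dots,2k+2m$. Taking the trace joins each position $i\leq2k$ to the position $2m+i$. So there are no closed strings, and the point $i$ of $v$ is joined to the point $i-2k$ of $v^*$, modulo $2m$. By sphericality the diagram equals $\langle\rho^kv,v\rangle$. It remains to sum over $v$.
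\end{proof}

\begin{theorem}
Let $\beta=\mu(\{-\delta,\delta\})$.
\begin{enumerate}
\item In any index $\varepsilon_1$ exists, and $\varepsilon_1+\beta d_1/2$ is positive.
\item If $\delta>2$ then $\varepsilon_k$ exists and is positive for every $k\geq2$.
\item If $\delta>2$ then for every $k\geq1$ we have
$$2\int_{\mathbb T}\frac{d\varepsilon_k(u)}{1-qu}=\Theta_k(q^2)-q^2+\zeta^k+\zeta^{-k}-1$$
and $|a_m(k)|\leq\zeta^k+\zeta^{-k}+2$ for all $m\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The annular diagrams of the $e_i$, $i\in\mathbb Z/2k$, define projections in $M_k$, with $r_ke_ir_k^*=e_{i+2}$. The projection $\pi$ onto their common kernel commutes with $r_k$. Hence the numbers $\tau(r_k^m\pi)$ are the moments of a positive measure on $\mathbb T$. We compute them.

Let first $S$ consist of all odd or of all even indices. The diagram $e_S$ has no through strings, so $r_ke_S=e_S$. We claim that $\tau(e_S)=1$. In the odd case no string crosses the radius, and closing the diagram gives $k$ loops, which cancel the factor $\delta^{-k}$. In the even case $Z=Y$. Closing the diagram then gives $k-1$ empty loops, one loop containing $v$, and one containing $v^*$. Writing $\cup\in P_1$ for the single string, we get
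$$\tau(e_S)=\delta^{-k}\,\delta^{k-1}\sum_v|\langle v,\cup\rangle|^2=1.$$

(1) Let $k=1$. Multiplying diagrams gives $\tau((e_0e_1)^j)=\delta^{-2j}\dim P_j$ for $j\geq1$. Letting $j\to\infty$ we get $\tau(e_0\wedge e_1)=\beta$, so $\tau(e_0\vee e_1)=2-\beta$. As $r_1$ is the identity on the range of $e_0\vee e_1$, Lemma 3.1 gives
$$\tau(r_1^m\pi)=p(1,m)-2+\beta=b(1,m)+\beta.$$
Lift the corresponding positive measure symmetrically under $u\to u^2$, and divide it by $2$. The result is $\varepsilon_1+\beta d_1/2$.

(2) For $k\geq2$ the relations (\ref{tl}) hold in $M_k$. We apply Lemma 2.1 with $n=2k$, $v=r_k^m$ and $t=2m$. Let $S$ be an invariant sparse set with $j$ orbits, and let $g,k',m'$ be as in the proof of Proposition 2.1.

If $j<g$, inserting cups gives $w\in\mathcal A(k',k)$ with $w^*w=1$, $ww^*=e_S$ and $r_k^mw=wr_{k'}^{m'}$. By the trace property and Lemma 3.1,
$$\tau(r_k^me_S)=\tau(r_{k'}^{m'})=p(k',m').$$
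If $j=g$, we have seen that $\tau(r_k^me_S)=1=p(0,0)$. Thus $\tau(r_k^m\pi)=b(k,m)$ for all $m\geq0$, and we lift the measure as before.

(3) The formula follows from Proposition 2.1. By (1) and (2) we have $|b(k,m)|\leq b(k,0)+2\beta$, which gives the bound.
\end{proof}

\section{Cyclotomic structure}

In this section $\delta>2$. Let $L$ be the field generated by all the numbers $a_m(k)$. It is an abelian extension of $\mathbb Q$, possibly infinite.

We need Helson's theorem \cite{he}: if the Fourier coefficients of a finite complex measure on $\mathbb T$ take only finitely many values, then they agree with a periodic sequence outside a finite set. Such a measure is the sum of a measure on finitely many roots of unity and of a measure with trigonometric polynomial density.

\begin{theorem}
Let $k\geq1$.
\begin{enumerate}
\item If $L$ is $\mathbb Q$ or an imaginary quadratic field, then $\varepsilon_k=\varphi\,d_n+\psi\,d$ for some $n$ and some trigonometric polynomials $\varphi,\psi$.
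\item If only finitely many primes ramify in $L$, then $\varepsilon_k$ is the sum of an absolutely continuous measure and of a measure carried by roots of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to work with the image $\nu$ of $2\varepsilon_k$ under $u\to u^2$. Its moments of orders $m$ and $-m$ are $b(k,m)$ and its complex conjugate. By Proposition 2.1, for $m\geq1$ these are algebraic integers in $L\cap K_m$, where $K_m=\mathbb Q(e^{2\pi i/m})$.

(1) The moments are bounded, and the integers of $L$ form a lattice in $\mathbb R$ or $\mathbb C$. So the moments take finitely many values, and Helson's theorem applies.

(2) Let $N$ be the product of the ramified primes, so that $L\subset\bigcup_jK_{N^j}$. Fix $m_0\geq1$. Choose primes $\ell_1,\dots,\ell_s$ not dividing $m_0$ which represent all the invertible classes modulo $m_0$, and put
$$R=Nm_0\ell_1\cdots\ell_s,\qquad E=\{m\in\mathbb Z\mid\gcd(m,R)=m_0\}.$$

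Let $m\in E$ be positive. At each prime dividing $N\ell_1\cdots\ell_s$, the integers $m$ and $m_0$ have the same valuation. Hence $L\cap K_m\subset K_{m_0}$, and no $\ell_i$ divides $m$. The automorphism of $K_m$ which raises $m$-th roots of unity to the power $\ell_i$ sends $a_m(k)$ to $a_m(\ell_ik)$. These automorphisms restrict to all the automorphisms of $K_{m_0}$, so the Galois conjugates of $b(k,m)$ are
$$b(\ell_1k,m),\ \dots,\ b(\ell_sk,m).$$

These numbers are bounded independently of $m$, by Theorem 3.1 applied to the measures $\varepsilon_{\ell_ik}$. There are only finitely many integers of $K_{m_0}$ whose conjugates obey a given bound. Thus the moments of $\nu$ take finitely many values on $E$.

The indicator function of $E$ is periodic, so it is the moment sequence of a complex measure $\chi$ on the $R$-th roots of unity. Helson's theorem therefore applies to $\chi*\nu$.

Write $\nu=\nu'+\nu''$, where $\nu'$ is of the kind described in (2), and $\nu''$ is singular and has no atom at a root of unity. This decomposition is unique, and commutes with rotations by roots of unity. It follows that $\chi*\nu''=0$, so the moments of $\nu''$ of orders $\pm m_0$ vanish. Since $m_0$ was arbitrary, $\nu''$ is a multiple of $d$. Being singular, it is zero.
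\end{proof}

Suppose that the spaces $P_m$ have bases in which $\rho$ has entries in a fixed finitely generated field. By Proposition 2.1, $L$ consists of algebraic elements of this field. So $L$ is a number field, and (2) applies. This is the case for every subfactor built from a finite dimensional commuting square. Indeed, by Ocneanu compactness $P_m$ is cut out of a space of loops by linear equations, and both these equations and the rotation are written in terms of finitely many connection entries and weights.

We have $L=\mathbb Q$ for every real Hadamard matrix, because the equations are then rational and $\rho$ permutes coordinates \cite[Section 2]{bn}. So all these subfactors have measures of the form (\ref{form}).

Two special cases of Theorem 4.1 were known in other forms. In finite depth $M_k$ is finite dimensional and (2) gives $\varepsilon_k=\varphi\,d_n$, which reflects Vafa's theorem, see \cite{ns}. For compact Lie groups, (1) corresponds to the results of Rains \cite{ra} on high powers of random elements.

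The proof also gives a restriction on the graph itself, which may be infinite.

\begin{theorem}
Assume that only finitely many primes ramify in $L$. Then there is $n$ such that, for all large primes $\ell$,
$${\rm loop}(2\ell)\equiv c_\ell\pmod\ell$$
where $c_\ell$ is an integer which depends only on $\ell$ modulo $n$, and $|c_\ell|\leq\delta^2$.
\end{theorem}

\begin{proof}
Put $c_\ell=p(1,\ell)=b(1,\ell)+2$. The bound is Lemma 3.1. The above proof with $m_0=1$ shows that for large $\ell$ this number is a rational integer, and is periodic in $\ell$. Since $\Tr(\rho|P_\ell)$ is rational, all primitive $\ell$-th roots of unity have the same multiplicity $c$ on $P_\ell$. Hence $\dim P_\ell-c_\ell=c\ell$.
\end{proof}

\section{Explicit formulae}

We begin with the ADE case. Every principal graph of index $4$ is realized by a closed subgroup of $SU(2)$. Every principal graph of index $4\cos^2(\pi/h)$ is realized by a quantum subgroup, that is, by a commutative algebra with trivial twist in the category $SU(2)_{h-2}$, see \cite{ko}. The measure $\varepsilon$ is encoded in \cite{bb} by the series
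$$T(q)=\sum_{m\geq0}t_mq^m,\qquad t_m=\int U_{2m}(x)\,d\mu(x).$$

\begin{theorem}
For a closed subgroup of $SU(2)$ we have $\varepsilon_1=\varepsilon$. For a quantum subgroup we have, for one of the two values $\zeta=e^{\pm2\pi i/h}$,
$$2\int_{\mathbb T}\frac{d\varepsilon_1(u)}{1-qu^2}=\zeta^{-1}+(\zeta-q)\,T(\zeta q).$$
\end{theorem}

\begin{proof}
For a compact group $G\subset U(V)$, the space $P_m$ consists of the invariant vectors in $(V\otimes\bar V)^{\otimes m}$, and $\rho$ is the cyclic shift. Hence
\begin{equation}\label{group}
p(1,m)=\int_G|\Tr(g^m)|^2\,dg.
\end{equation}
If $G\subset SU(2)$ and $u^{\pm1}$ are the eigenvalues of $g$, this gives
$$b(1,m)=\int_G(u^{2m}+u^{-2m})\,dg=b(0,m).$$

For a quantum subgroup, strings can be pulled across boxes by using the braiding of $SU(2)_{h-2}$. This is Kauffman's crossing, with a parameter $t$ such that $t^{-4}=\zeta$. So $\rho$ acts on $P_m$ as an element of the Temperley-Lieb algebra on $2m$ strings. This element is the braid which carries the first two strings over the others, framed so that its $m$-th power is the ribbon twist.

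The trace on $P_m$ of a Temperley-Lieb element $y$ is $\int\hat y\,d\mu$, where $\hat y\in\mathbb C[x]$ is its closure in the skein module of the solid torus. Indeed, both expressions are traces on the Temperley-Lieb category, and they agree on identity morphisms.

The closure of our braid consists of two parallel copies of the $(m,1)$ torus curve. In the notation of Frohman and Gelca it is $(2m,2)_T+2$, and solving their recursion \cite[Section 5]{fg} gives
$$(2m,2)_T=t^{-4m}\big(t^{-4}U_{2m}(x)-t^4U_{2m-2}(x)\big).$$
Thus $b(1,m)=\zeta^{m+1}t_m-\zeta^{m-1}t_{m-1}$ for $m\geq1$. Together with $b(1,0)=\zeta+\zeta^{-1}$, this is the stated formula.
\end{proof}

\begin{theorem}
The measure $\varepsilon_1$ is given by the table in the introduction for the Temperley-Lieb planar algebra with $\delta>2$, for the subfactor of a finite group $G$, for the fundamental representation of $U(n)$, and for the Haagerup subfactor.
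\end{theorem}

\begin{proof}
In the Temperley-Lieb case $W_m=0$ for all $m\geq1$. So the sequence $b(1,m)$ is $\delta^2-2,-1,0,0,\dots$, which gives the first formula.

For a finite group, $P_m$ has a basis indexed by the $m$-tuples with product $1$, and $\rho$ permutes it cyclically. Thus $p(1,m)$ is the number of solutions of $g^m=1$, which gives the second formula.

For $U(n)$ the integral (\ref{group}) equals $\min(m,n)$ when $m\geq1$, see \cite{de}, while $p(1,0)=n^2$. The third formula follows from
$$|1+u^2+\dots+u^{2n-2}|^2=\sum_{|j|<n}(n-|j|)\,u^{2j}.$$

In finite depth \cite[Theorem 4.1]{ns} gives
$$p(1,m)=\frac{1}{\dim\mathcal C}\sum_Z\dim\Hom_{\mathcal C}(Z,Y)\,\dim(Z)\,\theta_Z^m$$
where $Z$ runs over the simple objects of the Drinfeld center and $\theta_Z$ is the twist. For the Haagerup subfactor we take the even part with six simple objects. Then $Y=1\oplus Y'$, where $Y'$ has dimension $s=(3+\sqrt{13})/2$, and $\dim\mathcal C=3(2+3s)=3s\sqrt{13}$. The summand $1$ contributes $1$ to $p(1,m)$.

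By \cite{iz}, \cite{eg}, the object $Y'$ occurs once in each of the eleven nontrivial simple objects of the center. One of them has dimension $1+3s$ and twist $1$. Four have dimension $2+3s$ and twists $1,1,e^{\pm2\pi i/3}$. Six have dimension $3s$ and twists $e^{2\pi ij/13}$, with $j$ a non-square modulo $13$. We obtain
$$b(1,m)=\int u^{2m}\,d_3u-\frac12+\frac{1}{2\sqrt{13}}\sum_{j=0}^{12}e^{4\pi imj^2/13}$$
which is the last formula.
\end{proof}

For the Haagerup subfactor this gives $\Tr(\rho|W_m)=0,0,-1,0$ for $m=2,3,4,5$, in agreement with the rotation eigenvalue $-1$ of its generator in $P_4$.

\section{Annular multiplicities}

In this section $\|X\|=\lambda+\lambda^{-1}$ with $\lambda>1$. In particular $\delta>2$, and $a_m^{1/m}\to\lambda^2$ by Propositions 1.1 and 2.1.

The graph is amenable when $\|X\|=\delta$, that is, when $\zeta=\lambda^2$. Otherwise $\zeta$ can be much larger than $\lambda^2$, and Theorem 3.1 controls $a_m(k)$ only when $k/m$ is small. The next lemma covers the remaining range.

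\begin{lemma}
There are constants $C>0$ and $0<\theta<1$ such that
$$|a_m(k)|\leq Cm^2\lambda^{2m}\theta^k,\qquad2\leq k\leq m/2.$$
\end{lemma}

\begin{proof}
We start with two counting estimates. Let $f_l\in\End(Y^l)$ be the Jones-Wenzl projection on $2l$ strings, and let $n_l(Z)$ be the multiplicity of the simple object $Z$ in its range. The vector $n_l$ is the image of the root under $U_{2l}(\Delta)$, so
\begin{equation}\label{mult}
\|n_l\|_2\leq(2l+1)\lambda^{2l}.
\end{equation}

Put $\kappa=\|X\|/2$, so that $1<\kappa<\lambda$. As in \cite{ca}, consider the monic Chebyshev polynomial of degree $r\geq1$ for the interval $[-2\kappa,2\kappa]$. It is bounded there by $2\kappa^r$. Evaluated at $\Delta$ and applied to the root, it gives a vector whose entries at distance $r$ from the root are at least $1$. So there are at most $4\kappa^{2r}$ vertices at distance $r$, and
\begin{equation}\label{supp}
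\#\{Z\mid n_l(Z)\neq0\}\leq4(2l+1)\kappa^{4l}.
\end{equation}

Now let $l=\lfloor k/2\rfloor$, and let $F=f_l\otimes f_{m-l}$ act on $P_m=\Hom(1,Y^m)$. By (\ref{mult}),
$${\rm rank}\,F=\sum_Zn_l(Z)\,n_{m-l}(\bar Z)\leq(2m+1)^2\lambda^{2m}.$$
In the notation of Lemma 2.1 we have $F=F_I$ and $\rho^{-k}F\rho^k=F_J$, with $I=\{0,2l\}$ and $J=I+2k$. These sets are at distance at least $2l$. The operator
$$F\rho^kF-\rho^k\pi=\rho^k(F_JF_I-\pi)$$
vanishes on $\ker F$, so Lemma 2.1 gives
\begin{equation}\label{approx}
|a_m(k)-\Tr(F\rho^k)|\leq\frac{2(2m+1)^2}{1-2/\delta}\,\lambda^{2m}(2/\delta)^{2l}.
\end{equation}

It remains to estimate $\Tr(F\rho^k)$. Fix $Z$ with $n=n_l(Z)>0$. Let $x_{ij}$ be matrix units for the corresponding summand $M_n(\mathbb C)$ of $f_l\End(Y^l)f_l$, acting on the first $2l$ strings of $P_m$. They commute with $F$. The unit of this summand is
$$z=\frac1n\sum_{i,j}x_{ij}x_{ji}.$$

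The operators $y_{ij}=\rho^kx_{ij}\rho^{-k}$ act on the strings $2m-2k+1,\dots,2m-2k+2l$, so they commute with all the $x_{i'j'}$. Hence $\Sigma=\sum_{i,j}x_{ji}y_{ij}$ is the image of the flip under a representation of $M_n(\mathbb C)\otimes M_n(\mathbb C)$. In particular $\|\Sigma\|\leq1$ and $z\Sigma=\Sigma$. By the trace property,
$$\Tr(zF\rho^k)=\frac1n\sum_{i,j}\Tr(Fx_{ji}\rho^kx_{ij})=\frac1n\Tr(Fz\Sigma\rho^k).$$

The projection $Fz$ has rank $n\cdot n_{m-l}(\bar Z)$, so the last expression has modulus at most $n_{m-l}(\bar Z)$. We sum over $Z$, and use the Cauchy-Schwarz inequality with (\ref{mult}) and (\ref{supp}):
$$|\Tr(F\rho^k)|\leq2(2m+1)^{3/2}\lambda^{2m}(\kappa/\lambda)^{2l}.$$
Since $2l\geq k-1$, this and (\ref{approx}) prove the lemma with $\theta=\max(2/\delta,\kappa/\lambda)$.
\end{proof}

\begin{theorem}
If $\|X\|=\lambda+\lambda^{-1}>2$, then there is $\gamma<1$ such that
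$$a_{m,\omega}=\frac{a_m}{m}+O(\lambda^{2\gamma m})$$
uniformly over the $m$-th roots of unity $\omega$. If $X$ is amenable the error is $O(\lambda^m/m)$. In both cases every module $V^{m,\omega}$ with $m$ large enough occurs in $P$.
\end{theorem}

\begin{proof}
The numbers $a_m(k)$ and $a_m(m-k)$ are complex conjugate. Fourier inversion on $\mathbb Z/m$ therefore gives
$$\Big|a_{m,\omega}-\frac{a_m}{m}\Big|\leq\frac2m\sum_{1\leq k\leq m/2}|a_m(k)|.$$
By Theorem 3.1 we have $|a_m(k)|\leq4\zeta^k$, so the right side is $O(\zeta^{m/2}/m)$. This settles the amenable case.

In general, choose $\gamma_0\in(0,1)$ with $\zeta^{1-\gamma_0}\theta^{\gamma_0}=1$. The term $k=1$ is bounded. For $2\leq k\leq m/2$ we combine Theorem 3.1 and Lemma 6.1:
$$|a_m(k)|\leq(4\zeta^k)^{1-\gamma_0}(Cm^2\lambda^{2m}\theta^k)^{\gamma_0}=O(m^2\lambda^{2\gamma_0m}).$$
So any $\gamma\in(\gamma_0,1)$ works. The last assertion follows from $a_m^{1/m}\to\lambda^2$.
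\end{proof}

After a slight increase of $\gamma$, the error takes the form $O(a_m^\gamma)$ used in the introduction.

An irreducible subfactor of index $>4$ with $\|X\|\leq2$ has $X=A_\infty$, by a theorem of Popa, see \cite[Section 6]{bn}. So such a subfactor is of Temperley-Lieb type as soon as infinitely many of the modules $V^{m,\omega}$ are missing from it.

\section{Sharpness of the error term}

We show finally that neither estimate in Theorem 6.1 can be improved in general. Put
$$E_m=\max_{\omega^m=1}|a_{m,\omega}-a_m/m|.$$

\begin{theorem}
There is a finite depth planar algebra of index $8$ such that $E_m\geq\lambda^m/m$ for all even $m$. For every $\gamma\in(0,1)$ there is a subfactor planar algebra with $\|X\|>2$ such that $E_m$ is not $O(\lambda^{2\gamma m})$.
\end{theorem}

\begin{proof}
For $m=2k$ we have $a_m(k)=\sum_\omega(a_{m,\omega}-a_m/m)\,\omega^k$. Let $\phi$ be the linear form on $\mathbb C[y]$ given by $\phi(y^j)=p(j,2j)$. By (\ref{b}) and Proposition 2.1 we have $a_{2k}(k)=\phi(C_k)$, and hence
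\begin{equation}\label{lower}
2kE_{2k}\geq|\phi(C_k)|.
\end{equation}

In both examples $Y$ is a Hilbert space graded by a group $G$, and $P_m$ is the part of $Y^m$ of trivial degree. The rotation $\rho^j$ exchanges the two halves of $Y^{2j}$. So $p(j,2j)$ is the dimension of the part of $Y^j$ whose degrees satisfy $g^2=1$.

For the group subfactor of $G=(\mathbb Z/2)^3$ this gives $p(j,2j)=8^j$. Thus $\phi(C_k)=C_k(8)=\lambda^{2k}+\lambda^{-2k}$, and (\ref{lower}) proves the first assertion.

For the second one, let $A$ be the free product of $n\geq3$ groups of order two, with generators $s_1,\dots,s_n$. Let $G=A\wr\mathbb Z^2$ be the restricted wreath product, and identify $A$ with its copy at the origin. Consider the $4n$ elements
$$g_{x,i}=x\,s_i\,x$$
where $x$ is one of the four unit vectors of $\mathbb Z^2$. This set is closed under inversion. Let $V$ be the graded space with one basis vector in each of these degrees, and let $P$ be the diagonal planar algebra, with $Y=V\otimes\bar V$. The space $Y^k$ has a basis indexed by the words of length $2k$ in the $g_{x,i}$.

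We have $\|X\|^2\geq\dim P_1=4n>4$. On the other hand, the $n$-regular tree has norm $2\sqrt{n-1}$, so in the regular representation of $G$ we get
$$\lambda\leq\|X\|\leq\Big\|\sum_{x,i}g_{x,i}\Big\|\leq4\Big\|\sum_is_i\Big\|\leq8\sqrt n.$$

A word describes a path in $\mathbb Z^2$ with steps of length two, which deposits a letter $s_i$ at the midpoint of each step. For $k\geq2$, consider the $n^{2k}$ words which go once, in a fixed direction, around the rectangle $[0,2]\times[0,2k-2]$. The midpoints are distinct, so each of these words represents an involution. No letter is followed by its inverse, so the corresponding basis vectors are killed by all the Jones projections and lie in the range of $f_k$.

The class of this range is $1+C_1+\dots+C_k$, evaluated at $Y$. Therefore
$$1+\sum_{j=1}^k\phi(C_j)\geq n^{2k}.$$
If $E_m=O(\lambda^{2\gamma m})$, then (\ref{lower}) forces $n\leq\lambda^{2\gamma}\leq(64n)^\gamma$. This fails when $n$ is large.
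\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} T. Banica, Cyclotomic expansion of exceptional spectral measures, arXiv:0712.2524.

\bibitem{bb} T. Banica and D. Bisch, Spectral measures of small index principal graphs, \emph{Comm. Math. Phys.} 269 (2007).

\bibitem{bjt} D. Barter, C. Jones and H. Tucker, Eigenvalues of rotations and braids in spherical fusion categories, arXiv:1611.00071.

\bibitem{bn} D. Bisch and R. Nicoara, Subfactor symmetries of real Hadamard matrices, arXiv:2611.25616.

\bibitem{ca} T.K. Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math.} 109 (1985).

\bibitem{de} P. Diaconis and S.N. Evans, Linear functionals of eigenvalues of random matrices, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{dj} J. Dymara and T. Januszkiewicz, Cohomology of buildings and their automorphism groups, \emph{Invent. Math.} 150 (2002).

\bibitem{eg} D.E. Evans and T. Gannon, The exoticness and realisability of twisted Haagerup-Izumi modular data, \emph{Comm. Math. Phys.} 307 (2011).

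\bibitem{ep} D.E. Evans and M. Pugh, Spectral measures and generating series for nimrep graphs in subfactor theory, arXiv:0906.4314.

\bibitem{fg} C. Frohman and R. Gelca, Skein modules and the noncommutative torus, arXiv:math/9806107.

\bibitem{gj} S.K. Ghosh and C. Jones, Annular representation theory for rigid $C^*$-tensor categories, arXiv:1502.06543.

\bibitem{he} H. Helson, Note on harmonic functions, \emph{Proc. Amer. Math. Soc.} 4 (1953).

\bibitem{iz} M. Izumi, The structure of sectors associated with Longo-Rehren inclusions II, \emph{Rev. Math. Phys.} 13 (2001).

\bibitem{jrs} J.L. Jacobsen, S. Ribault and H. Saleur, Spaces of states of the two-dimensional $O(n)$ and Potts models, arXiv:2208.14298.

\bibitem{jo1} V.F.R. Jones, Planar algebras I, arXiv:math/9909027.

\bibitem{jo2} V.F.R. Jones, The annular structure of subfactors, arXiv:math/0105071.

\bibitem{ko} A. Kirillov Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} 171 (2002).

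\bibitem{ns} S.-H. Ng and P. Schauenburg, Frobenius-Schur indicators and exponents of spherical categories, arXiv:math/0601012.

\bibitem{psv} S. Popa, D. Shlyakhtenko and S. Vaes, Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions, \emph{Int. Math. Res. Not.} (2018).

\bibitem{ra} E.M. Rains, High powers of random elements of compact Lie groups, \emph{Probab. Theory Related Fields} 107 (1997).

\bibitem{vv} S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, \emph{Duke Math. J.} 140 (2007).

\end{thebibliography}

\end{document}
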